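\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\PGL}{\mathrm{PGL}(2,\R)}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathfrak{E}_v}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}(\bar S)}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{introthm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-ergodic components of type-preserving representations]{On non-ergodic components of type-preserving representations of punctured surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

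\begin{abstract}
Let $S$ be a punctured surface, orientable or not, with $\chi(S)\le-2$. We describe the action of the mapping class group on the type-preserving representations into $\PGL$ that have Euler class $-\chi(S)-1$ and one negative puncture. Such a component is equivariantly homeomorphic to the bundle of horocycles over the Teichm\"uller space of the surface with that puncture filled in, and the corresponding moduli space parametrizes its ergodic components. Hence Goldman's ergodicity conjecture for type-preserving representations fails for every such $S$ except the four-punctured sphere. For the thrice-punctured projective plane this settles the six components left open by Maloni, Palesi and Yang. We also extend their count of components, and their counterexamples to a question of Bowditch, to all non-orientable $S$.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivations and main results}

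Let $S$ be an orientable surface $\Sigma_{g,n}$ or a non-orientable surface $N_{k,n}$, with $n\ge1$ punctures and $\chi=\chi(S)\le-2$. All our representations $\rho\colon\pi_1(S)\to\PGL=\mathrm{Isom}(\HH^2)$ reverse orientation exactly on the $1$--sided loops. Such a $\rho$ is \emph{type-preserving} if it is parabolic on the peripheral elements. Let $\X(S)$ be the manifold of irreducible type-preserving representations up to $\PSL$--conjugation. Let $\Mod(S)$ be the group of mapping classes that fix each puncture, and preserve the orientation if there is one.

For $S=N_{1,3}$, Maloni, Palesi and Yang \cite{MPY} studied three questions about $\X(S)$: Kashaev's on its components, Bowditch's on simple closed curves, and Goldman's on ergodicity. We consider these questions for arbitrary $S$. Our main results, Theorems \ref{main} and \ref{erg}, concern the third.

The main tool is a descent, in which one puncture is pushed through the surface until its holonomy becomes trivial in the limit. It is inspired by Bowditch's arrows on a tree \cite{Bow} and by the trace reductions of \cite{Yang,MPY}. Positions of the puncture are recorded in a universal cover, as in Kent--Leininger--Schleimer \cite{KLS}.

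\subsection{Connected components}
Write $\X_e^s(S)$ for the classes with Euler class $e$ and signs $s\in\{\pm1\}^n$ at the punctures, and $n_\pm$ for the number of signs equal to $\pm1$. Kashaev \cite{Kas} conjectured that these spaces are connected. For orientable surfaces this was proved by Ryu and Yang \cite{RY}; see also Mondello \cite{Mon} for $e\neq0$. The case of $N_{1,3}$ is in \cite{MPY}. The general non-orientable case reduces quickly to \cite{RY}.

\begin{introthm}\label{comp}
The space $\X^s_e(N_{k,n})$ is nonempty if and only if
\begin{equation}\label{MW}
\chi+n_+\le e\le-\chi-n_-,
\end{equation}
and it is then connected. Thus $\X(N_{k,n})$ has $2^n(2k+n-3)$ components.
\end{introthm}

\subsection{Simple closed curves}
For a puncture $v$ of $S$, let $\E$ be the component with $e=-\chi-1$ on which $v$ is the only negative puncture. We call the $\E$ and their conjugates by a reflection the \emph{exceptional components}. There are $2n$ of them, and it suffices to treat $\E$.

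Bowditch \cite{Bow} asked whether a representation that is hyperbolic on all essential non-peripheral simple closed curves must be Fuchsian. Counterexamples were found in $\E$ by Yang \cite{Yang} for $\Sigma_{0,4}$, by Maloni--Palesi--Yang \cite{MPY} for $N_{1,3}$, and by Ryu \cite{Ryu} for all orientable $S$. We add the remaining surfaces.

\begin{introthm}\label{hyp}
For every $S$, almost every $\rho\in\E$ sends each non-trivial non-peripheral simple closed curve to a hyperbolic element or a glide reflection.
\end{introthm}

\subsection{Dynamics of the mapping class group}
Goldman \cite{Gol06} conjectured that the mapping class group of a closed surface is ergodic on the non-Fuchsian components. March\'e and Wolff \cite{MW} proved this for genus two and $e=\pm1$. More recently Lin \cite{Lin} treated $e=0$ in higher genus, and Wan \cite{Wan} treated small nonzero $e$.

The type-preserving version of the conjecture predicts ergodicity on every non-Fuchsian component of $\X(S)$; see \cite{JR}. Yang \cite{Yang} proved it for $\Sigma_{0,4}$. For $N_{1,3}$ it was proved in \cite{MPY} outside the six exceptional components, and was expected there to hold on those too. For orientable surfaces of genus at least two, Joshi and Ryu \cite{JR} proved ergodicity on the set of representations with a non-hyperbolic simple closed curve, when both inequalities in \eqref{MW} are strict. They leave open the equality cases, which include $\E$.

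Put $\bar S=S\cup\{v\}$ and $\Gamma=\pi_1(\bar S,v)$. The group $\PGL$ acts on $\R^2/\pm$ by matrices of determinant $\pm1$, and the nonzero vectors correspond to the horocycles of $\HH^2$. Let
\[
\cH=\{(j,\pm u)\}/\PGL,
\]
where $j\colon\Gamma\to\PGL$ is the holonomy of a complete finite-area hyperbolic structure on $\bar S$ and $u\in\R^2$. This is a bundle over the Teichm\"uller space $\T$. A mapping class $\phi\in\Mod(S)$ induces an automorphism $\phi_*$ of $\Gamma$, and acts on $\cH$ by $(j,u)\mapsto(j\circ\phi_*^{-1},u)$. Let $\cH^*$ be the subset where $u\neq0$. A point of $\cH^*$ is \emph{cuspidal} if its horocycle is centered at a parabolic fixed point of $j(\Gamma)$.

\begin{introthm}\label{main}
For every $S$ and $v$ there is a $\Mod(S)$--equivariant homeomorphism $F\colon\E\to\cH^*$. Both $F$ and $F^{-1}$ preserve sets of Lebesgue measure zero.
\end{introthm}

For $\Sigma_{0,4}$ the base $\T$ is a point, and a linear model of this kind underlies Yang's proof of ergodicity. In all other cases the base provides invariants. Let $\pi\colon\E\to\T/\Mod(\bar S)$ be the continuous invariant surjection induced by $F$.

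\begin{introthm}\label{erg}\leavevmode
\begin{enumerate}
\item The map $\pi$ is the ergodic decomposition: up to null sets, the $\Mod(S)$--invariant measurable functions on $\E$ are exactly the functions of $\pi$.
\item The action on $\E$ is ergodic if and only if $S=\Sigma_{0,4}$. Otherwise the ergodic components form a family of dimension $-3\chi-n-2>0$, and each has measure zero.
\item The orbit of $\rho\in\E$ is discrete if $F(\rho)$ is cuspidal. Otherwise it is dense in $\pi^{-1}(\pi(\rho))$.
\end{enumerate}
\end{introthm}

Together with \cite{MPY}, this decides ergodicity on every component of $\X(N_{1,3})$: each of the six remaining ones carries a one-parameter family of ergodic components. For general $S$ we do not prove ergodicity on the components that are neither Fuchsian nor exceptional. That part of the conjecture remains open.

\subsection{Organization of the paper}
Section \ref{back} collects background, and Section \ref{sec:comp} proves Theorem \ref{comp}. Section \ref{sec:exc} proves Theorem \ref{hyp} and states the properties required of $F$. We construct $F$ for $n\ge2$ in Section \ref{sec:cusp} and for $n=1$ in Section \ref{sec:closed}. Theorems \ref{main} and \ref{erg} are proved in Section \ref{sec:erg}.

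\section{Type-preserving representations}\label{back}

\subsection{Euler class}
Orient the universal cover of $S$. Each peripheral subgroup then has a positive generator. The \emph{sign} of a puncture is $\pm1$ when the image of this generator is $\PSL$--conjugate to $z\mapsto z\pm1$. For $u\in\R^2$ put
\[
P_u(w)=w-\det(u,w)\,u .
\]
For $u\ne0$, the $P_u$ are the negative parabolics and the $P_u^{-1}$ are the positive ones.

The Euler class extends to representations with arbitrary peripheral holonomy as the Toledo invariant, which we still denote by $e$. On a non-orientable surface it is half of the invariant of the orientation cover. We use the following properties \cite{BIW,Gol88}, which pass to the non-orientable case through that cover.
\begin{itemize}
\item[(E1)] $e$ is continuous. It is additive under cutting along non-trivial $2$--sided curves, with annuli and M\"obius bands contributing $0$. Filling in a puncture with trivial holonomy does not change it.
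\item[(E2)] On a surface $\Sigma$ with $\chi(\Sigma)<0$ we have $e\le-\chi(\Sigma)$. Equality holds exactly for the holonomies of positively oriented complete hyperbolic structures, possibly with funnels. Their cusps are positive.
\item[(E3)] On a pair of pants with positive boundary loops $c$, $\gamma$, $(c\gamma)^{-1}$ we have $e=\rot(\tilde c\tilde\gamma)-\rot(\tilde c)-\rot(\tilde\gamma)$. Here $\tilde c,\tilde\gamma$ are lifts to $\R$ of the actions of $\rho(c),\rho(\gamma)$ on $\partial\HH^2=\R/\Z$, and $\rot$ is the translation number.
\end{itemize}

\subsection{Length coordinates}
Let $\rho\in\X(S)$ and let $\alpha$ be an ideal arc. The peripheral holonomies at the two ends of a lift of $\alpha$ are $P_u^{\pm1}$ and $P_{u'}^{\pm1}$, and we set $\lambda(\alpha)=|\det(u,u')|$. This is the $\lambda$--length for the decoration by horocycles of length one.

The following facts are due to Penner \cite{Pen} and Kashaev \cite{Kas}; see \cite[Section 2]{MPY} for the non-orientable case. Each $\lambda(\alpha)$ is nonzero on an open dense subset of $\X(S)$. If $\lambda\ne0$ on all edges of an ideal triangulation, then each triangle has a sign $\epsilon=\pm1$, given by the orientation of its developed image. The lengths and signs determine $\rho$, and
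\begin{equation}\label{sums}
e(\rho)=-\chi-\#\{\text{negative triangles}\},\qquad
s(w)=\sum_{\text{corners at }w}\epsilon\,\frac{a}{bc}.
\end{equation}
Here $w$ is a puncture, $a$ is the length of the side opposite to the corner, and $b,c$ are the lengths of the adjacent sides.

\section{Connected components of $\X(N_{k,n})$}\label{sec:comp}

\begin{Theorem}[Ryu--Yang {\cite[Theorems 1.1, 1.2, 1.8]{RY}}]\label{RY}
On an orientable punctured surface with $\chi<0$, consider the representations of Euler class $e$ that are hyperbolic at some prescribed ends and parabolic with prescribed signs at the others. If \eqref{MW} holds, this space is nonempty and connected. If there is a hyperbolic end and \eqref{MW} fails, it is empty.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{comp}]
Write $\pi_1(N_{k,n})=\langle a_i,c_j\mid a_1^2\cdots a_k^2c_1\cdots c_n\rangle$. Let $U\subset\X(N_{k,n})$ be the set where no $\rho(a_i)$ is a reflection. If $\rho(a_i)^2=1$, an ideal arc bounding a M\"obius band with core $a_i$ has $\lambda=0$. So $U$ is dense, and it suffices to prove the theorem for $U$.

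A hyperbolic element has a unique orientation-reversing square root, which depends on it continuously and has the same fixed points. Hence cutting along the $a_i$ identifies $U$ with the classes of irreducible representations of $\Sigma_{0,k+n}$ having $k$ hyperbolic and $n$ parabolic ends. This preserves $e$ and $s$.

A representation with these end conditions has trivial centralizer, since its image contains a hyperbolic and a parabolic element. So these representations form a manifold of dimension $3k+2n-3$. The reducible ones form a semialgebraic subset of dimension at most $1+2(k-1)+n$, hence of codimension at least $k+n-2\ge2$. Removing them affects neither non-emptiness nor connectedness, so Theorem \ref{RY} applies. Finally, for each $s$ the inequality \eqref{MW} has $-2\chi-n+1=2k+n-3$ solutions.
\end{proof}

\section{Euler class $e(\rho)=-\chi-1$}\label{sec:exc}

Fix $v$, and let $c$ be a positive loop around it. By Theorems \ref{comp} and \ref{RY}, $\E$ is connected. Let $\N$ be the space of classes of representations with $e=-\chi-1$ that are positive parabolic at the other punctures and have $\rho(c)=P_u$ for some $u\in\R^2$, possibly zero. By (E1) and (E2),
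\[
\N=\E\sqcup\T .
\]

\subsection{Fuchsian subsurfaces}
Let $\gamma$ be a non-trivial $2$--sided simple closed curve that is not homotopic to $c^{\pm1}$. Joining it to $v$ by an arc determines a pair of pants $Q$, with $\gamma$ as a boundary curve and $v$ as an end. For orientable $S$, Fuchsian restrictions of the following kind were found by Ryu \cite{Ryu}.

\begin{Lemma}\label{fuchs}
On each component of $S\setminus Q$ with negative Euler characteristic, every $\rho\in\N$ is the holonomy of a positively oriented complete hyperbolic structure.
\end{Lemma}

\begin{proof}
The lift $\tilde c$ of $P_u$ with fixed points satisfies $\tilde c(t)\le t$ for all $t$. So $e(\rho|_Q)\le0$ by (E3) and the monotonicity of $\rot$. The complement therefore has $e\ge-\chi-1=-\chi(S\setminus Q)$, and (E2) applies to each component.
\end{proof}

\subsection{Coordinates near $\T$}
Choose positively oriented holonomies $j_X$ depending smoothly on $X\in\T$. This identifies $\cH$ with $\T\times\R^2/\pm$. We also fix smooth Euclidean coordinates on $\T$.

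On Zariski-dense representations that are positive parabolic at the other punctures, the map $\rho\mapsto\rho(c)$ is a submersion. Indeed, its cokernel is dual to the space of invariant vectors of the adjoint action twisted by the orientation character. By the implicit function theorem, a neighborhood of $\T$ in $\N$ has a chart
\[
(X,\pm u)\longmapsto\rho_{X,u},\qquad \rho_{X,0}=j_X,\quad\rho_{X,u}(c)=P_u,
\]
where $\rho_{X,u}$ is a smooth function of $(X,P_u)$. So $\N$ is a connected topological manifold of the same dimension as $\cH$, and $\rho_{X,u}=j_X+O(|u|^2)$.

Suppose that $\phi\in\Mod(S)$ sends $(X,u)$ to $(X',u')$ in $\cH$. Then $\phi\cdot\rho_{X,u}$ has a representative $j_{X'}+O(|u|^2)$ that sends $c$ to $P_{u'}$. A conjugation by an element $I+O(|u|^2)$ brings it into the chart. Hence
\begin{equation}\label{tangent}
\phi\cdot\rho_{X,u}=\rho_{X'+O(|u|^2),\ u'+O(|u|^3)},
\end{equation}
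and the error terms are smooth functions of $(X,u)$.

We recall the standard invariant volume. Put a base point near each puncture. The resulting fundamental groupoid is free, and Haar measure on its space of representations is invariant under automorphisms, since $\PGL$ is unimodular. The peripheral holonomies define a submersion at Zariski-dense points. So Haar measure and Lebesgue measure on $(\R^2)^n$ induce a smooth volume on the set where these holonomies equal $P_{u_i}^{\mp1}$. Dividing by the gauge group $\PSL^n$ gives a smooth $\Mod(S)$--invariant volume $\mathrm{vol}$ on $\E$. In the chart it has the form
\begin{equation}\label{vol}
\mathrm{vol}=J(X,u)\,dX\,du,\qquad\text{with $J$ smooth and positive, also at $u=0$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $\gamma$ be simple, non-trivial and non-peripheral. If it is $2$--sided, it bounds a component of some $S\setminus Q$ which is a M\"obius band or has negative Euler characteristic. In the first case $\rho(\gamma)$ is the square of an orientation-reversing isometry, and in the second Lemma \ref{fuchs} applies. So $\rho(\gamma)$ is not elliptic.

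It remains to exclude $\tr^2\rho(\gamma)=4$ for $2$--sided $\gamma$, and $\tr^2\rho(\gamma)=0$ for $1$--sided $\gamma$. These are analytic conditions on the connected manifold $\E$, so each defines a null set unless it holds identically. If $\gamma$ is non-peripheral in $\bar S$, the condition fails near $\T$. Otherwise $\gamma$ surrounds an arc $\alpha$ from $v$ to another puncture, and $|\tr\rho(\gamma)|=2+\lambda(\alpha)^2$, which is not identically $2$.
\end{proof}

\subsection{Pushing the puncture}
By the Birman exact sequence, $\Gamma$ is the normal subgroup of $\Mod(S)$ that induces inner automorphisms of $\Gamma$. It acts on $\cH$ by $g(X,u)=(X,j_X(g)u)$.

Let $\tilde v$ be the base lift of $v$ to the universal cover of $\bar S$. Take a cell decomposition of $\bar S$, possibly ideal, and a $2$--cell $R$ of its lift. Choose an isotopy of $\bar S$ whose lift carries $\tilde v$ into $R$, and pull back the $1$--skeleton by its final map. The result is a graph in $S$ whose isotopy class depends only on $R$. We say it is obtained by \emph{placing $v$ in $R$}. An element $g\in\Gamma$ sends the graph of $R$ to the graph of $gR$.

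The next two sections prove the following.

\begin{Proposition}\label{lin}
There is a continuous, injective, $\Mod(S)$--equivariant map $F\colon\N\to\cH$ such that
\begin{equation}\label{asym}
F(\rho_{X,u})=\bigl(X+o(1),\,u+o(|u|)\bigr)\quad\text{as }u\to0,
\end{equation}
locally uniformly in $X$. Its image contains all cuspidal points, and their preimage is a null set.
\end{Proposition}

\section{Surfaces with at least two punctures}\label{sec:cusp}

\subsection{Change of coordinates}
Fix an ideal triangulation $\Delta$ of $\bar S$, with edge set $E$, in which every triangle has three distinct sides. One exists: if a triangle has two sides glued together, flipping its third side lowers the number of such triangles. A vector $\lambda\in\R_{>0}^E$ gives Penner coordinates of a decorated point $X(\lambda)\in\T$.

Let $T$ be a triangle of the lift $\tilde\Delta$. Placing $v$ in $T$ and joining it to the three vertices gives a triangulation $\Delta_T$ of $S$. The arc $\alpha_x$ from $v$ to a vertex $x$ of $\tilde\Delta$ does not depend on the triangle $T\ni x$. Every simple arc from $v$ to another puncture is some $\alpha_x$, as one sees by sliding $v$ along it. For $\rho\in\E$, let $\lambda_T\in\R^E$ be the lengths in $\Delta_T$ of the edges coming from $\Delta$, and let $y(x)=\lambda(\alpha_x)$.

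Call $\rho$ \emph{generic} if none of these numbers vanishes. By Baire's theorem such $\rho$ are dense. For generic $\rho$, formula \eqref{sums} shows that $\Delta_T$ has exactly one negative triangle, and that this triangle is incident to $v$. We call the corresponding side of $T$ its \emph{exit}.

\begin{Lemma}\label{step}
Let $\rho$ be generic, and let $T$ have vertices $x_0,x_1,x_2$ and exit $x_0x_2$. Put $y_i=y(x_i)$, and let $a_i$ be the value of $\lambda_T$ on the side opposite to $x_i$.
\begin{enumerate}
\item $(a_1-y_0y_2)\,y_1=a_0y_0+a_2y_2$.
\item Let $T'$ be the triangle across the exit. Then $\lambda_{T'}$ is obtained from $\lambda_T$ by replacing $a_1$ with $a_1-y_0y_2$, and $x_0x_2$ is not the exit of $T'$.
\item The total contributions of $T$ to the corner sums \eqref{sums} at $x_0,x_1,x_2$ are
\[
\frac{a_0+y_1y_2}{a_1a_2},\qquad\frac{a_1-y_0y_2}{a_0a_2},\qquad\frac{a_2+y_0y_1}{a_0a_1}.
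\]
\item All entries of $\lambda_T$ are at least $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The corner sum at $v$ reads $\frac{a_0}{y_1y_2}+\frac{a_2}{y_0y_1}-\frac{a_1}{y_0y_2}=-1$, which is (1).

The arcs representing $x_0x_2$ in $\Delta_T$ and $\Delta_{T'}$ bound a bigon around $v$. The arcs $\alpha_{x_0},\alpha_{x_2}$ cut it into the negative triangle of $\Delta_T$ and a triangle of $\Delta_{T'}$. These four arcs and the other edges of $\Delta$ triangulate $S$, so the second triangle is positive. The corner sum at $v$ in this triangulation gives (2).

The contribution at $x_0$ is $\frac{y_1}{y_0a_2}-\frac{y_2}{y_0a_1}$, and the one at $x_1$ is $\frac{y_0}{y_1a_2}+\frac{y_2}{y_1a_0}$. So (3) follows from (1) and symmetry.

By (1) and (3), every corner of $\Delta$ contributes positively to a sum that equals $1$, so it contributes at most $1$. Each $f\in E$ is a side of a triangle that does not contain $v$. The two corners of that triangle at the ends of $f$ have product $\lambda_T(f)^{-2}$. This gives (4).
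\end{proof}

By density, (4) holds on all of $\E$. So $\rho$ is non-generic exactly when some $y(x)$ vanishes. This is a null set, because each $y(x)^2$ is a nonzero analytic function.

\subsection{The descent}
Let $\rho$ be generic. Start at a triangle $T_0$, and let $T_k$ be the triangle across the exit $f_k$ of $T_{k-1}$. By Lemma \ref{step}(2) this is a ray in the dual tree. Any two such rays eventually coincide, since each triangle has only one exit. Put $\lambda_k=\lambda_{T_k}$, and let $p_k$ be the product of the values of $y$ at the ends of $f_k$. Then $\lambda_k$ is obtained from $\lambda_{k-1}$ by subtracting $p_k$ from one entry. So $\lambda_k$ decreases to a limit $\lambda_\infty$, and all these vectors lie in $[1,M]^E$ for any $M\ge\max\lambda_0$. Note that $\lambda_\infty(f)=\inf_T\lambda_T(f)$.

Write $f_k=xx'$ and $f_{k+1}=xx''$, and put $\mu_k=\lambda_k(f_k)$. Lemma \ref{step}(1) for $T_k$ becomes
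\begin{equation}\label{rec}
\frac{y(x')}{\mu_k}=\frac{y(x'')}{\mu_{k+1}}+h_k\,y(x),\qquad h_k=\frac{\lambda_k(x'x'')}{\mu_k\mu_{k+1}}\in[M^{-2},M].
\end{equation}
It follows that only finitely many consecutive $f_k$ share an endpoint. So the edges $f_k$ converge to a point $\omega$ of the circle at infinity which is not a vertex. They split into maximal fans: there are indices $1=k_0<k_1<\cdots$ and vertices $w_j$ such that $f_{k_j}=w_jw_{j+1}$, and $f_{k_j},\dots,f_{k_{j+1}}$ all contain $w_{j+1}$. Put $b_j=y(w_j)$ and $m_j=\mu_{k_j}$. Summing \eqref{rec} over a fan gives
\begin{equation}\label{fan}
\frac{b_j}{m_j}=\frac{b_{j+2}}{m_{j+1}}+H_j\,b_{j+1},\qquad H_j=\sum_{k_j\le k<k_{j+1}}h_k .
\end{equation}

A \emph{solution} along this ray is any sequence $\lambda_k\in[1,M]^E$, together with positive numbers $y(x)$ at the ends of the $f_k$, that satisfies \eqref{rec}. In the next lemma $C$ depends only on $M$.

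\begin{Lemma}\label{est}\leavevmode
\begin{enumerate}
\item Every solution satisfies $\sum_{i\ge j}b_i^2\le Cb_j^2$ and $\sum_{k\ge k_j}p_k\le Cb_j^2$.
\item For two solutions, let $\eta_j=\sup_{k\ge k_j}|\lambda_k-\lambda'_k|$. Then
$\bigl|\log(b_j/b'_j)-\log(b_{j+1}/b'_{j+1})\bigr|\le C\eta_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{fan}, the ratios $t_j=b_j/b_{j+1}$ satisfy
\[
t_j=m_jH_j+\beta_j/t_{j+1},\qquad m_jH_j\ge M^{-2},\qquad\beta_j=m_j/m_{j+1}\le M .
\]
Hence $b_{j+1}\le M^2b_j$ and $t_jt_{j+1}/\beta_j\ge1+M^{-5}$. The latter says that $b_jb_{j+1}/m_j$ is divided by at least $1+M^{-5}$ at each step. Together these give the first bound in (1). There are at most $M^2t_j$ indices $k$ with $k_j\le k<k_{j+1}$, and each has $p_k\le Mb_jb_{j+1}$ by \eqref{rec}. Their sum is at most $M^3b_j^2$, which gives the second bound.

For (2), put $d_j=|\log(t_j/t'_j)|$. For $t\ge M^{-2}$, the derivative of $\log(m_jH_j+\beta_j/t)$ with respect to $\log t$ has modulus at most $\theta=(1+M^{-5})^{-1}<1$. The logarithms of $m_jH_j$ and of $\beta_j$ differ between the two solutions by at most $C\eta_j$. So $d_j\le C\eta_j+\theta d_{j+1}$. The $d_j$ are bounded, as $t_j$ is comparable to $k_{j+1}-k_j$, and the $\eta_j$ are non-increasing. Iterating gives (2).
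\end{proof}

Let $X=X(\lambda_\infty)$. The values of $y$ on $T_k$ tend to $0$, so by Lemma \ref{step}(3) the decoration given by $\lambda_\infty$ has horocycles of length one. Let $\pm u_x$ be the vector of this decoration at the vertex $x$. For a vector $u$ centered at $\omega$, the Ptolemy relation says that $Y(x)=|\det(u,u_x)|$ and the constant sequence $\lambda_\infty$ form a solution. Put $B_j=Y(w_j)$.

Compare this with the solution given by $\rho$. By Lemma \ref{est}(1) we have $\eta_j\le Cb_j^2$, which is summable. By Lemma \ref{est}(2), $b_j/B_j$ therefore has a positive limit. Scale $u$ so that the limit is $1$, and define
\[
F(\rho)=(X,u).
\]
This point is not cuspidal and does not depend on $T_0$. Moreover,
\begin{equation}\label{close}
|\lambda_k-\lambda_\infty|\le Cb_j^2\quad(k\ge k_j-1),\qquad|\log(b_j/B_j)|\le Cb_j^2 .
\end{equation}

\begin{Lemma}\label{gen}
On the set of generic representations, $F$ is continuous and injective.
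\end{Lemma}

\begin{proof}
Fix a generic $\rho$ and a large $j$. Nearby generic representations have the same first $j+2$ fans, with nearby lengths. Since $j$ is arbitrary, \eqref{close} shows that $\lambda_\infty$ is continuous at $\rho$. It also shows that the oscillation of $\log B_j$ and $\log B_{j+1}$ at $\rho$ is $O(b_j^2)$. By \eqref{fan}, $B_0$ and $B_1$ are combinations of $B_j$ and $B_{j+1}$ with positive coefficients that depend continuously on $\lambda_\infty$. So the same bound holds for the oscillation of $\log B_0$ and $\log B_1$. Letting $j\to\infty$ shows that $u$ is continuous.

Suppose now that $F(\rho)=F(\rho')$. The two rays from $T_0$ have the same limit point, so they coincide. Also $\lambda_\infty=\lambda'_\infty$ and $b_j/b_j'\to1$. Put $D_j=\sup_{i\ge j}|\log(b_i/b'_i)|$. Lemma \ref{est}(2) gives $D_j\le C\sum_{i\ge j}\eta_i$.

Summing \eqref{rec} from $k$ to the end of its fan shows that $|\log(p_k/p'_k)|\le C(D_j+\eta_j)$ for $k\ge k_j$. Hence, for large $j$,
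\[
\eta_j\le\sum_{k>k_j}|p_k-p'_k|\le Cb_j^2(D_j+\eta_j).
\]
Since $b_j\to0$, we get $\eta_j\le2Cb_j^2D_j$ for large $j$, and then $D_j\le C'b_j^2D_j$. So $D_j=\eta_j=0$ eventually. Thus $\rho$ and $\rho'$ have the same lengths and signs on some $\Delta_{T_k}$, and $\rho=\rho'$.
\end{proof}

\subsection{Non-generic representations}
Suppose that $y(x)=0$ for $\rho_0\in\E$. The holonomies at the ends of $\alpha_x$ are then $P_{\kappa u'}$ and $P_{u'}^{-1}$ for some $\kappa>0$. Their product is conjugate in $\PSL$ to $z\mapsto z+1-\kappa^2$. By Lemma \ref{fuchs}, the restriction of $\rho_0$ to $S\setminus\alpha_x\cong\bar S$ is a point $X_0\in\T$, and $\kappa<1$. For $T\ni x$ we have $X_0=X(\lambda_T)$, and $y(x')=\kappa\lambda_T(xx')$ at the other vertices $x'$ of $T$.

Conversely, $\pi_1(S)$ is the free product of $\pi_1(S\setminus\alpha_x)$ and a loop around $v$. So, for fixed $x$, each $(X_0,\kappa)\in\T\times(0,1)$ comes from exactly one representation, which lies in $\E$ by (E1) and (E3).

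\begin{Lemma}\label{wall}
If generic representations $\rho$ converge to $\rho_0$, then $F(\rho)$ converges to $\bigl(X_0,\artanh(\kappa)\,u_x\bigr)$.
\end{Lemma}

\begin{proof}
Start the descent at a triangle $T_0\ni x$, and put $\sigma=y(x)\to0$. By Lemma \ref{step}(1) the exit $f_1$ contains $x$, and we may assume it is a fixed side. Since $b_1\le M^2b_0$, we have $w_1=x$. Write the first fan as $f_k=xx_k$ for $1\le k\le N$, and put $\xi_k=y(x_k)/\mu_k$. Then
\[
\xi_1\to\kappa,\qquad\xi_k-\xi_{k+1}=\sigma h_k,\qquad\xi_N\le b_2=O(\sigma),\qquad N=O(1/\sigma).
\]
Let $w$ be the puncture below $x$, and let $d$ be its valence in $\Delta$. Any $d$ consecutive edges of the fan represent each edge-end at $w$ once.

Crossing $f_k$ divides its length by $1+\sigma\xi_k$, and $\xi_k$ varies by $O(\sigma)$ in $d$ steps. So $d$ steps change $\log\lambda_k$ by a rescaling of the decoration at $w$, up to an error $O(\sigma^2)$. Summing, $X(\lambda_N)=X(\lambda_0)+O(\sigma)$. By \eqref{close}, $X(\lambda_\infty)\to X_0$.

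Now apply Lemma \ref{step}(3) to $T_k$. The term containing $y$ equals $\xi_k^2+O(\sigma)$ at $x$, and is $O(\sigma)$ at the other two vertices. So the corner sum at $w$ gives
\[
h_k+\dots+h_{k+d-1}=1-\xi_k^2+O(\sigma).
\]
As $\xi_k\le\xi_1$ stays away from $1$, it follows that $\artanh\xi_k-\artanh\xi_{k+d}=\sigma+O(\sigma^2)$. Therefore $\sigma N/d\to\artanh\kappa$.

For the constant solution $\lambda_\infty$ the horocycles have length one, so $H_0=N/d+O(1)$. By \eqref{close}, $B_1=\sigma(1+o(1))$ and $B_2=O(\sigma)$. Equation \eqref{fan} now gives $B_0/\lambda_\infty(f_1)\to\artanh\kappa$. Together with $B_1\to0$, this says that $u\to\pm\artanh(\kappa)u_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin} for $n\ge2$]
Define $F(\rho_0)$ as the limit in Lemma \ref{wall}; the lemma shows in particular that $x$ is unique. The map $F$ is then the continuous extension to $\E$ of a map on a dense subset. It sends the non-generic representations bijectively to the cuspidal points. So it is injective by Lemma \ref{gen}, and open by invariance of domain.

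Cuspidal points are dense in $\cH^*$, so non-generic representations are dense in $\E$. On them $F$ is equivariant, because the formula in Lemma \ref{wall} uses only the arc $\alpha_x$ and not $\Delta$. By continuity $F$ is equivariant everywhere.

Put $F(j_X)=(X,0)$. It remains to check \eqref{asym}, and we may assume that $\rho_{X,u}$ is generic. On a fixed triangle $T_0$, the vector $\lambda_0$ is within $O(|u|^2)$ of the coordinates of $X$, and $y(x)=|\det(u,u_x)|+O(|u|^3)$. By \eqref{close} and Lemma \ref{step}(1), $\lambda_\infty=\lambda_0+O(|u|^2)$, and $Y(x)=y(x)+O(|u|^3)$ at the three vertices of $T_0$. The three numbers $|\det(u,u_x)|$ determine $\pm u$ continuously and homogeneously, so \eqref{asym} follows.
\end{proof}

\section{Surfaces with one puncture}\label{sec:closed}

Now $\bar S$ is closed, so there are no cuspidal points. We use closed curves in place of ideal arcs.

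\subsection{Trace reduction}
Let $r=2-\chi(\bar S)\ge3$. Choose simple closed curves $\gamma_1,\dots,\gamma_r$ in $\bar S$ such that consecutive curves cross once, other pairs are disjoint, and the complement is a disc. For orientable $\bar S$ this is a standard chain. Otherwise, plumb a M\"obius band and $r-1$ annuli in a row. The mod $2$ intersection form is nondegenerate, so there is one boundary circle, which we cap off.

The disc is a polygon with $m=4(r-1)\ge8$ sides. Making it regular and right-angled shows that the curves are in minimal position. So in every $X\in\T$ their geodesic representatives form the same pattern. In the universal cover we call the lifts of the curves \emph{walls}, and the lifts of the disc \emph{chambers}. Let $R_0$ be the chamber containing $\tilde v$. Placing $v$ in a chamber $R$ gives curves $\gamma_i^R$ whose union is a spine of $S$. For $\rho\in\N$ put
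\[
\Phi_R(\rho)=\sum_i|\tr\rho(\gamma_i^R)|,\qquad\text{so that}\qquad\Phi_{R_0}(g\cdot\rho)=\Phi_{g^{-1}R_0}(\rho).
\]

\begin{Lemma}\label{red}\leavevmode
\begin{enumerate}
\item The function $\Phi_R$ is proper on $\N$.
\item For $\rho\in\E$, every chamber has a side across which $\Phi$ strictly decreases. Two sides of a chamber across which $\Phi$ does not increase are adjacent.
\end{enumerate}
\end{Lemma}

\begin{proof}
The complement of the spine is a punctured polygon. Its $c$--invariant lift to the universal cover of $S$ has sides indexed by $i\in\Z$, which we orient counterclockwise. Let $g_i\in\pi_1(S)$ be the primitive translation along the lifted curve that carries the $i$-th side.

Consider a regular neighborhood of two crossing curves, or of one edge of the spine together with the curves that cross it at its ends. It has Euler characteristic $-1$ and connected complement. Since $\chi\le-2$, it lies in the complement of some pair of pants $Q$ as in Lemma \ref{fuchs}. By that lemma, each $\rho(g_i)$ has positive translation length along an oriented axis $A_i$. Moreover $A_i$ crosses $A_{i+1}$, while $A_{i-1}$ and $A_{i+1}$ have disjoint closures.

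The six endpoints of $A_{i-1},A_i,A_{i+1}$ are thus always distinct. As $\N$ is connected, their cyclic order is the same as on $\T$, where the axes bound a convex polygon. In particular $A_i$ meets $A_{i-1}$ before $A_{i+1}$.

Send each vertex of the lifted spine to the crossing point of the corresponding axes. By the order just found, the edges that make up $\gamma_i^R$ have total length equal to the translation length of $\rho(\gamma^R_i)$. So a bound on $\Phi_R$ bounds the displacement of some point by a fixed generating set. Limits of such representations lie in $\N$ by (E1), which proves (1).

Let $I_i\subset\partial\HH^2$ be the closed arc to the right of $A_i$. These arcs lift to intervals $\tilde I_i=[a_i,b_i]\subset\R$ with $a_i<b_{i-1}<a_{i+1}<b_i$. Let $\tilde c$ be the lift of $\rho(c)$ with fixed points. Then $\tilde I_{i+m}$ is an integer translate of $\tilde c(\tilde I_i)$. The integer is $1$ on $\T$, hence everywhere. Now let $\rho\in\E$, and let $p$ be the fixed point of $\rho(c)$. It follows that $p$ is interior to some $I_i$. It also follows that, modulo $m$, the indices with $p\in I_i$ are at most two, and are consecutive.

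Crossing the $i$-th side replaces the curve $g_i$ by $c^{-1}g_i$ and keeps the other curves. Normalize so that $\rho(c)(z)=z-1$. Represent $\rho(g_i)$ by a matrix of determinant $\pm1$ with trace $t>0$ and lower left entry $q$. The new trace is $t+q$. It never vanishes, because the new curve also has positive translation length. It is positive near $\T$, hence everywhere. So $\Phi$ changes by $q$. Finally, $q<0$ exactly when $p=\infty$ is interior to $I_i$, and $q=0$ exactly when $p$ is an endpoint of $I_i$. This proves (2).
\end{proof}

The change of $\Phi$ across a wall does not depend on where the wall is crossed, since sliding $v$ alongside a simple curve does not change that curve. Call a half-plane bounded by a wall \emph{attracting} for $\rho$ if $\Phi$ does not increase on entering it.

\begin{Lemma}\label{global}
Let $\rho\in\E$.
\begin{enumerate}
\item The closure of $\Gamma\cdot\rho$ in $\N$ meets $\T$.
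\item No two closed attracting half-planes are disjoint.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{red}(1), $\Phi_{R_0}$ has a minimum on the orbit closure. By Lemma \ref{red}(2), the minimum is not attained in $\E$. This gives (1).

For (2), take a disjoint attracting pair with as few separating walls as possible. If a third wall separates the two, then one of its sides is attracting, and this gives a pair with fewer separating walls. So there is none. The walls are the hyperplanes of the CAT(0) square complex dual to the tiling, and two hyperplanes that no third one separates have intersecting carriers. Hence our two walls carry non-adjacent sides of one chamber. This contradicts Lemma \ref{red}(2).
\end{proof}

\subsection{Linearization}
We now take a limit as in the Poincar\'e--Sternberg linearization of a contraction \cite{Ste}. For $(X,u)\in\cH^*$ write $hu=j_X(h)u$. A \emph{ray sequence} for $(X,u)$ is a sequence $h_k\in\Gamma$ such that $j_X(h_k)^{-1}o$ is a quasi-geodesic converging to the center of $u$, where $o=\sqrt{-1}\in\HH^2$. Put $r_k=|h_ku|$. Then $2\log r_k$ is the Busemann function along this quasi-geodesic, and $r_k\|j_X(h_k)\|$ is bounded.

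We say that $\rho\in\E$ \emph{follows} $(X,u)$ if, for large $k$,
\[
h_k\cdot\rho=\rho_{X_k,u_k}\quad\text{with}\quad X_k=X+O(r_k^2),\quad u_k=h_ku+O(r_k^3).
\]
Any two ray sequences stay at bounded Hausdorff distance. So by \eqref{tangent} this condition does not depend on the sequence. Again by \eqref{tangent}, the relation is $\Mod(S)$--invariant, since $\phi_*(h_k)$ is a ray sequence for $\phi(X,u)$.

Let $X$ range over a compact set. By cocompactness there is $D\ge1$ such that every element of $\mathrm{SL}(2,\R)$ is a matrix of norm at most $D$ times some $j_X(g)$. Put $A=5D^2$, and apply this to a matrix of norm $A$ that contracts $u$ by $1/A$. For every $u\ne0$ we obtain $g$, in a fixed finite subset of $\Gamma$, with
\begin{equation}\label{choice}
\|j_X(g)^{\pm1}\|\le DA,\qquad|j_X(g)u|\le(D/A)|u|.
\end{equation}

\begin{Lemma}\label{local}\leavevmode
\begin{enumerate}
\item For $X_0$ in a compact set and small $u_0\ne0$, the representation $\rho_{X_0,u_0}$ follows a point $\bigl(X_0+O(|u_0|^2),\,u_0+O(|u_0|^3)\bigr)$, with uniform constants.
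\item A point of $\cH^*$ is followed by at most one $\rho$.
\item Every $\rho\in\E$ follows exactly one point.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Work in a compact neighborhood of the given set. Choose $g_{k+1}$ for $(X_k,u_k)$ by \eqref{choice}, and put $\rho_{X_{k+1},u_{k+1}}=g_{k+1}\cdot\rho_{X_k,u_k}$. By \eqref{tangent},
\[
|u_{k+1}|\le(2D/A)|u_k|,\qquad X_{k+1}-X_k=O(|u_k|^2).
\]
So the process continues forever, and $X_k=X+O(|u_k|^2)$ for some $X$. Consequently $u_{k+1}=j_X(g_{k+1})u_k+O(|u_k|^3)$ and $\|j_X(g_k)^{-1}\|\le2DA$.

Put $h_k=g_k\cdots g_1$. Since $(2DA)(2D/A)^3=16/25<1$, summing a geometric series shows that $u=\lim j_X(h_k)^{-1}u_k$ exists, and that $h_ku=u_k+O(|u_k|^3)$ for all $k\ge0$. The points $j_X(h_k)^{-1}o$ make bounded steps, and each step lowers the Busemann function of $u$ by a definite amount. So $h_k$ is a ray sequence.

(2) Suppose that $\rho$ and $\rho'$ follow $(X,u)$. Use a ray sequence whose steps are given by \eqref{choice}, so that $r_{k+1}\le(D/A)r_k$. Put $\delta_k=|X_k-X'_k|$ and $\varepsilon_k=|u_k-u'_k|/r_k$. Both are $O(r_k^2)$. Differentiating \eqref{tangent} for the inverse of one step gives, for large $k$,
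\[
\delta_k\le2\delta_{k+1}+o(1)\,\varepsilon_{k+1},\qquad\varepsilon_k\le2D^2\varepsilon_{k+1}+C\delta_{k+1}.
\]
Hence $C\delta_k+\varepsilon_k\le3D^2(C\delta_{k+1}+\varepsilon_{k+1})$. As $3D^2(D/A)^2<1$, iteration gives $\delta_k=\varepsilon_k=0$. So $\rho=\rho'$.

(3) Existence follows from (1) and Lemma \ref{global}(1). Suppose that $\rho$ follows $(X,u)$, and let $\omega\in\partial\Gamma$ be the center of $u$. Choose $h_k$ so that the chambers $h_k^{-1}R_0$ are those met by a geodesic ray of $X$ toward $\omega$.

For $j_X$ and the chamber $R_0$, the interiors of the arcs $I_1,\dots,I_m$ cover the circle. So $h_k\omega$ lies in one of them, at a definite distance from its endpoints. For large $k$, the direction of $u_k$ then lies in the corresponding arc for $h_k\cdot\rho$. Thus the half-plane beyond the corresponding side of $h_k^{-1}R_0$ is attracting for $\rho$. The ray enters this half-plane at an angle bounded below, so these half-planes shrink to $\omega$.

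If $\rho$ also follows $(X',u')$, then Lemma \ref{global}(2) forces $u'$ to have the same center in $\partial\Gamma$. We may therefore use the same sequence $h_k$ for both points. This gives first $X=X'$, and then $u'=\pm u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin} for $n=1$]
Let $F(\rho)$ be the point that $\rho$ follows, and put $F(j_X)=(X,0)$. By Lemma \ref{local}, $F$ is well defined, equivariant and injective, and satisfies \eqref{asym}.

For continuity, let $F(\rho_0)=(X,u)$ with $u\ne0$, and take a ray sequence $h_k$. Fix a large $k$. For $\rho$ close enough to $\rho_0$, Lemma \ref{local}(1) gives
\[
h_kF(\rho)=F(h_k\cdot\rho)=\bigl(X+O(r_k^2),\,h_ku+O(r_k^3)\bigr),
\]
with constants independent of $k$. So the first coordinate of $F$ is continuous at $\rho_0$. The limit points of the second coordinate then lie within $O(\|j_X(h_k)\|r_k^3)=O(r_k^2)$ of $u$. Letting $k\to\infty$ finishes the proof.
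\end{proof}

\section{Ergodic decomposition}\label{sec:erg}

We use the classical theory of the horocycle flow, in the following form. Let a lattice of $\PSL$ act on $(\R^2\setminus0)/\pm$. The action is ergodic, cuspidal orbits are discrete, and all other orbits are dense (Hedlund \cite{Hed36,Hed39}). An invariant Radon measure that gives no mass to the cuspidal vectors is a multiple of Lebesgue measure (Furstenberg \cite{Fur}, Dani \cite{Dani}). We apply this to the lattices $j_X(\Gamma)\cap\PSL$.

\begin{proof}[Proof of Theorem \ref{main}]
By invariance of domain, the map $F\colon\N\to\cH$ of Proposition \ref{lin} is a homeomorphism onto an open invariant set. This set contains the zero section and all cuspidal points. The $\Gamma$--orbit of any other point accumulates on the zero section. So $F$ is onto, and it restricts to a homeomorphism $\E\to\cH^*$.

The measure $\nu=F_*\mathrm{vol}$ is a $\Gamma$--invariant Radon measure on $\cH^*$ that gives no mass to cuspidal points. Disintegrate it over $\T$. By Furstenberg and Dani, almost every conditional measure is a multiple of Lebesgue measure. So $\nu=\nu_0\otimes du$ for a Radon measure $\nu_0$ on $\T$.

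To identify $\nu_0$, take compactly supported continuous functions $f$ on $\T$ and $\varphi$ on $(\R^2\setminus0)/\pm$, with $\int\varphi\,du=1$. For every $\varepsilon>0$,
\[
\int f\,d\nu_0=\varepsilon^{-2}\int f(X)\,\varphi(u/\varepsilon)\,d\nu .
\]
For small $\varepsilon$, the support of the integrand pulls back into the chart, since $F^{-1}$ is continuous along the zero section. By \eqref{vol} and \eqref{asym}, the right side tends to $\int f(X)J(X,0)\,dX$. Hence $\nu=J(X,0)\,dX\,du$ is a smooth positive volume, and $F^{\pm1}$ preserve null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
By Theorem \ref{main} we may work in $\cH^*$. By Hedlund's ergodicity theorem and Fubini's theorem, a $\Gamma$--invariant measurable function agrees almost everywhere with a function on $\T$. It is $\Mod(S)$--invariant exactly when that function is $\Mod(\bar S)$--invariant. This proves (1).

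The dimension of $\T$ is $-3\chi-n-2$. It vanishes only for $\bar S=\Sigma_{0,3}$, which gives (2). Part (3) follows from Hedlund's description of the orbits, because $\Mod(\bar S)$ acts properly discontinuously on $\T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bow} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998), 697--736.

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010), 517--566.

\bibitem{Dani} S. G. Dani, \emph{Invariant measures of horospherical flows on noncompact homogeneous spaces}, Invent. Math. 47 (1978), 101--138.

\bibitem{Fur} H. Furstenberg, \emph{The unique ergodicity of the horocycle flow}, Lecture Notes in Math. 318, Springer, 1973, 95--115.

\bibitem{Gol88} W. M. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. 93 (1988), 557--607.

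\bibitem{Gol06} W. M. Goldman, \emph{Mapping class group dynamics on surface group representations}, Proc. Sympos. Pure Math. 74 (2006), 189--214.

\bibitem{Hed36} G. A. Hedlund, \emph{Fuchsian groups and transitive horocycles}, Duke Math. J. 2 (1936), 530--542.

\bibitem{Hed39} G. A. Hedlund, \emph{Fuchsian groups and mixtures}, Ann. of Math. 40 (1939), 370--383.

\bibitem{JR} V. Joshi and I. Ryu, \emph{From Bowditch's question to Goldman's conjecture for type-preserving representations}, arXiv:2609.02065.

\bibitem{Kas} R. Kashaev, \emph{Coordinates for the moduli space of flat $PSL(2,\R)$-connections}, Math. Res. Lett. 12 (2005), 23--36.

\bibitem{KLS} A. Kent, C. J. Leininger and S. Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. 637 (2009), 1--21.

\bibitem{Lin} Y. Lin, \emph{Goldman's ergodicity conjecture and branched developing maps}, arXiv:2611.20374.

\bibitem{MPY} S. Maloni, F. Palesi and T. Yang, \emph{On type-preserving representations of thrice punctured projective plane group}, J. Differential Geom. 119 (2021), 421--457.

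\bibitem{MW} J. March\'e and M. Wolff, \emph{The modular action on $\mathrm{PSL}_2(\R)$-characters in genus 2}, Duke Math. J. 165 (2016), 371--412.

\bibitem{Mon} G. Mondello, \emph{Topology of representation spaces of surface groups in $\mathrm{PSL}_2(\R)$ with assigned boundary monodromy and nonzero Euler number}, Pure Appl. Math. Q. 12 (2016), 399--462.

\bibitem{Pen} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{Ryu} I. Ryu, \emph{On totally hyperbolic non-Fuchsian type-preserving representations}, arXiv:2511.13989.

\bibitem{RY} I. Ryu and T. Yang, \emph{Connected components of the space of type-preserving representations}, arXiv:2507.07391.

\bibitem{Ste} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. 79 (1957), 809--824.

\bibitem{Wan} X. Wan, \emph{Ergodicity of the mapping class group action on components with small nonzero Euler number}, arXiv:2611.34353.

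\bibitem{Yang} T. Yang, \emph{On type-preserving representations of the four-punctured sphere group}, Geom. Topol. 20 (2016), 1213--1255.

\end{thebibliography}

\end{document}
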